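\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\domX}{\mathbb{D}}
\newcommand{\domY}{\mathbb{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}

\title{Uniqueness from Intensity Correlations in Holographic X-ray Imaging:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hohage, Karimi and M\"uller showed that the intensity correlations of a partially coherent beam determine the phase and absorption contrast of a sample lying in one half of the illuminated area. Their proof rests on the Titchmarsh--Lions convolution theorem. We give a short, self-contained proof from Plancherel's formula, the identity theorem and the exponential series. It covers every connected illuminated area, and more generally every area that meets the sample-free strip around its midline. The original statement omits such a condition, but an explicit example shows that it is false without one. For a covariance that is nonzero almost everywhere we also settle the remaining case: the only further ambiguity is a phase jump of $\pi$ across the unlit strip.
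\end{abstract}

\section{Introduction}
In propagation-based X-ray imaging, a detector records the intensity of a wave at some distance behind a thin sample. Hohage, Karimi and M\"uller \cite{HKM} study the model
\begin{equation}\label{eq:model}
I_f=|\mathcal{D}(e^fu)|^2 .
\end{equation}
Here $\im f$ and $-\re f$ are the phase and absorption contrast, $\mathcal{D}$ is the Fresnel propagator, and the beam $u$ is a Gaussian random field with known covariance $K$. Their main theorem concerns samples confined to one half of the illuminated area $\domX$. It says that the correlations $\Cov(I_f(x),I_f(y))$ on any open part of the detector determine $e^f$ up to a constant phase factor.

\subsection*{Motivation}
The proof in \cite[Section 4.2]{HKM}, the only one we know of, has two parts. The first locates the support of the difference of two covariance kernels, by means of an optimization over phase constants and several case distinctions. The second quotes the theorem of Titchmarsh \cite{Titchmarsh} and Lions \cite{Lions}, by which convex hulls of compact supports add under convolution. The analytic difficulty lies in that citation. Our aim is to shorten the first part and to replace the second by a direct estimate.

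\subsection*{Contributions}
We reduce the theorem to a reflection principle (Lemma~\ref{lem:reflection}). Suppose that $A$ and $B$ have the same Fourier modulus and that the linear functional $\ell$ has minimum $-a$ and maximum $a$ on both supports. If $A=B$ on $\{\ell<-b\}$, then $A=B$ on $\{\ell>b\}$. We obtain this by letting $t\to\infty$ in the identity
\[
\big\|\big(e^{t\ell}(A-B)\big)*\big(e^{-t\ell}A\big)\big\|_{2}
=\big\|\big(e^{t\ell}B\big)*\big(e^{-t\ell}(A-B)\big)\big\|_{2}.
\]
The argument works directly in any dimension. It needs neither the Titchmarsh--Lions theorem nor any result on the growth, zeros or factorization of analytic functions. The uniqueness theorem (Theorem~\ref{thm:main}) follows by applying the principle twice. If $K$ has no zeros and $\domX$ is connected, one application and a few lines suffice (Step~1 of Proposition~\ref{prop:gap}).

The statement in \cite{HKM} needs one correction. It allows any bounded open set $\domX$, and in that generality it is false (Lemma~\ref{lem:gap}). We therefore assume that $\domX$ meets the sample-free strip around its midline, which is automatic when $\domX$ is connected. Proposition~\ref{prop:gap} describes what holds without this assumption.

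\subsection*{Related works}
We take from \cite{HKM} the formulation as a Fourier phase retrieval problem and the idea that equal data force a symmetry of supports, which is then tested with the functional $\omega(p)+\omega(q)$. The statement of Lemma~\ref{lem:reflection} is an immediate consequence of the Titchmarsh--Lions theorem, and it is implicit in Steps 6 and 7 of their proof.

Our proof of that lemma combines two devices from the real-variable proofs of the convolution theorem. The first is that conjugating one Fourier factor does not change the $L^2$ norm of a convolution. H\"ormander \cite[Section 4.3]{Hormander} uses this for convolution squares. The second is Phragm\'en's approximation of a step function by $1-\exp(-e^{ts})$ \cite{Phragmen}, which underlies the approach of Mikusi\'nski and Ryll-Nardzewski; see \cite{Mikusinski} and \cite[Section VI.5]{Yosida}. Those proofs treat a convolution square first and then pass to two different factors, a passage that is not needed here. Doss \cite{Doss} gave another elementary proof of Titchmarsh's theorem, and Ransford \cite{Ransford} a short one from the canonical factorization of bounded holomorphic functions. We claim no priority for our estimate as an approach to the convolution theorem.

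Analytic continuation of the squared Fourier modulus and the use of partial knowledge of the object are standard in phase retrieval; see \cite{KST,HNS}. For a coherent plane wave, uniqueness from a single hologram is due to Maretzke \cite{Maretzke}.

\subsection*{Outline}
Section~\ref{sec:forward} recalls the forward operator. Section~\ref{sec:uniqueness} gives the counterexample and then, independently of it, the uniqueness proofs. Section~\ref{sec:conclusion} comments on the coherence assumption.

\section{Forward problem}\label{sec:forward}
Let $\domX,\domY\subset\R^m$, $m\ge1$, be nonempty bounded open sets, representing the illuminated area and the detector. Functions on $\domX$ or $\domX\times\domX$ are extended by zero, and $\supp$ denotes the essential support. In every dimension $n$ we write
\[
\cF\varphi(\xi)=(2\pi)^{-n/2}\int_{\R^n}\varphi(x)e^{-i\xi\cdot x}\dd x .
\]
If $\varphi\in L^2(\R^n)$ has compact support, this formula defines an entire function on $\C^n$.

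The beam $u$ is a circularly symmetric Gaussian field that vanishes outside $\domX$. Its covariance $K(p,q)=\mathbb{E}[u(p)\overline{u(q)}]$ satisfies $K(q,p)=\overline{K(p,q)}$.

\begin{assumption}\label{ass:K}
The kernel $K$ is continuous and square integrable on $\domX\times\domX$, and $K(p,p)>0$ for all $p\in\domX$.
\end{assumption}

For a Fresnel number $\ff>0$ put $n_\ff(p)=e^{i\ff|p|^2/2}$. The propagator in \eqref{eq:model} is
\[
\mathcal{D}\varphi(x)=e^{-im\pi/4}\,\ff^{m/2}\,n_\ff(x)\,\cF(n_\ff\varphi)(\ff x).
\]
Every circularly symmetric Gaussian pair satisfies $\Cov(|X|^2,|Y|^2)=|\Cov(X,Y)|^2$. Thus, for complex-valued $f\in L^\infty(\domX)$, the data $F(f)(x,y):=\Cov(I_f(x),I_f(y))$ are
\begin{equation}\label{eq:F}
F(f)(x,y)=|\cF K_f(\ff x,-\ff y)|^2,\qquad
K_f(p,q):=\ff^m\,n_\ff(p)e^{f(p)}\,K(p,q)\,\overline{n_\ff(q)e^{f(q)}}.
\end{equation}
The uniqueness proofs use the model only through this formula.

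\section{Uniqueness}\label{sec:uniqueness}
\subsection{Unavoidable ambiguities}
Three ambiguities are identified in \cite{HKM}. One may add an imaginary constant to $f$, or add a function with values in $2\pi i\mathbb{Z}$. For a symmetric beam, one may also replace $K_f(p,q)$ by $\overline{K_f(-p,-q)}$. Confining the sample to one half of $\domX$ is meant to leave only the first two. It can fail to do so if the two halves are separated.

\begin{lemma}[Non-uniqueness caused by a gap in the illumination]\label{lem:gap}
Let $m=1$, $L>1$, $J=(-1,0)\cup(0,1)$ and $\domX=(J-L)\cup(J+L)$. There is a beam whose covariance satisfies Assumption~\ref{ass:K}, has no zeros in $\domX\times\domX$, and gives
\[
F(f_+)=F(f_-)\qquad\text{for}\qquad f_\pm=\pm\tfrac{i\pi}{2}\mathbf{1}_{J+L}.
\]
\end{lemma}

\begin{proof}
Let $\psi(p)=\max\{1-|p|,0\}\,e^{i(p+1)^2/2}$ and $\phi=-i\psi'$, so that $\cF\phi(\xi)=\xi\,\cF\psi(\xi)$. With independent standard circularly symmetric Gaussian variables $Z_1,Z_2$, define $u$ on $\domX$ by
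\[
n_\ff(p)u(p)=(Z_1\psi+Z_2\phi)(p+L)-i\,(Z_2\psi-Z_1\phi)(p-L).
\]
Then
\[
\cF(n_\ff e^{f_\pm}u)(\xi)=\cF\psi(\xi)\big[e^{iL\xi}(Z_1+\xi Z_2)\pm e^{-iL\xi}(Z_2-\xi Z_1)\big].
\]
The covariance of the values of the bracket at $\xi$ and $\eta$ is
\[
2(1+\xi\eta)\cos\big(L(\xi-\eta)\big)\pm2i(\xi-\eta)\sin\big(L(\xi+\eta)\big).
\]
Its modulus does not depend on the sign, so $F(f_+)=F(f_-)$.

The kernel $K$ is bounded and continuous on $\domX\times\domX$. Up to nonzero factors, its values are $1+r(p)\overline{r(q)}$ for two points on the same side and $r(p)-\overline{r(q)}$ for points on opposite sides, where $p,q\in J$ and
\[
r(p):=\frac{\phi(p)}{\psi(p)}=p+1+\frac{i\sgn p}{1-|p|}.
\]
The first expression is nonzero because $\re r>0$. The second is nonzero because $\re r$ is injective and $\im r$ has no zeros.
\end{proof}

Multiplying $u$ by the indicator function of a cube in $m-1$ further variables gives an example in every dimension.

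\subsection{Uniqueness for the nonlinear problem}
Fix a nonconstant affine function $\omega:\R^m\to\R$ and numbers $0<\beta\le\alpha$ such that
\[
\sup\omega(\domX)=\alpha=-\inf\omega(\domX).
\]

\begin{assumption}\label{ass:side}
For the contrast $f\in L^\infty(\domX)$ there is $c\in\R$ with $f=ic$ a.e.\ on $\domX\cap\{\omega<\beta\}$.
\end{assumption}

Since $\beta$ may be arbitrarily small, this is the one-sidedness condition of \cite{HKM}, with the midpoint of the range subtracted from their linear functional. As in their proof, the contrasts being compared share the same $\omega$.

\begin{assumption}\label{ass:supp}
The set $\{K\neq0\}$ is dense in $\domX\times\domX$.
\end{assumption}

This is the weakest reading of the hypothesis $\supp K=\domX\times\domX$ of \cite{HKM}. The proof given there uses it in the stronger form that $K$ has no zeros.

\begin{assumption}\label{ass:strip}
The set $\domX$ meets the strip $\{|\omega|<\beta\}$.
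\end{assumption}

Assumption~\ref{ass:strip} holds for every connected $\domX$, because then $\omega(\domX)=(-\alpha,\alpha)$. It does not appear in \cite{HKM}, but it cannot be dropped. The example of Lemma~\ref{lem:gap} satisfies all the other assumptions with $\omega(p)=p$ and $\beta=L-1$, and $e^{f_+-f_-}$ is not constant. (In that example the inequality $\gamma_h\ge\beta_h$ from Step~1 of the original proof fails.)

\begin{theorem}[uniqueness]\label{thm:main}
Suppose that Assumptions~\ref{ass:K}, \ref{ass:supp} and \ref{ass:strip} hold, and that $f_1,f_2$ satisfy Assumption~\ref{ass:side} with constants $c_1,c_2$. If $F(f_1)=F(f_2)$ on $\domY\times\domY$, then
\[
e^{f_1-f_2}=e^{i(c_1-c_2)}\quad\text{a.e.\ on }\domX .
\]
\end{theorem}

We first prove the reflection principle.

\begin{lemma}[reflection]\label{lem:reflection}
Let $A,B\in L^2(\R^n)$ have compact support, and let $|\cF A|=|\cF B|$ on a nonempty open subset of $\R^n$. Let $\ell$ be a nonconstant real affine function with minimum $-a$ and maximum $a$ on each of $\supp A$ and $\supp B$. Then, for $\Delta:=A-B$ and every $b\in\R$,
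\[
\ell\ge-b\ \text{ on }\supp\Delta\qquad\Longleftrightarrow\qquad\ell\le b\ \text{ on }\supp\Delta .
\]
\end{lemma}

\begin{proof}
Translations preserve Fourier moduli, so we may take $\ell(x)=\theta\cdot x$. We assume $\ell\ge-b$ on $\supp\Delta$ and prove the upper bound. The converse follows on replacing $\ell$ by $-\ell$.

\smallskip\noindent\emph{Step 1: A weighted identity.}
Write $\varphi_t:=e^{t\ell}\varphi$, so that $\cF\varphi_t(\xi)=\cF\varphi(\xi+it\theta)$. The entire functions $\cF A(\zeta)\overline{\cF A(\bar\zeta)}$ and $\cF B(\zeta)\overline{\cF B(\bar\zeta)}$ agree on an open subset of $\R^n$, hence on $\C^n$. Setting $\zeta=\xi+it\theta$ gives $\cF A_t\,\overline{\cF A_{-t}}=\cF B_t\,\overline{\cF B_{-t}}$ on $\R^n$, that is,
\[
\cF\Delta_t\,\overline{\cF A_{-t}}=-\cF B_t\,\overline{\cF\Delta_{-t}} .
\]
Taking absolute values removes the conjugations. Plancherel's formula and Young's inequality now yield, with $C=\|B\|_1\|\Delta\|_2$,
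\begin{equation}\label{eq:weighted}
\|\Delta_t*A_{-t}\|_2=\|B_t*\Delta_{-t}\|_2\le Ce^{(a+b)t},\qquad t\ge0 .
\end{equation}

\smallskip\noindent\emph{Step 2: From weights to cutoffs.}
Fix $\delta>0$ and put $\Delta^+:=\Delta\mathbf{1}_{\{\ell>b+2\delta\}}$ and $A^-:=A\mathbf{1}_{\{\ell<\delta-a\}}$. The product of these two half-spaces is the set where
\begin{align*}
\mu(x,y)&:=2\min\{\ell(x)-b-2\delta,\ \delta-a-\ell(y)\}\\
&\phantom{:}=\ell(x)-\ell(y)-(a+b+\delta)-|\ell(x+y)+a-b-3\delta|
\end{align*}
is positive. The last term depends only on $x+y$, so it factors out of the integral
\[
W(t,z):=\int e^{t\mu(x,z-x)}\Delta(x)A(z-x)\dd x .
\]
Hence $|W(t,\cdot)|\le e^{-(a+b+\delta)t}|\Delta_t*A_{-t}|$, and \eqref{eq:weighted} gives $\|W(t,\cdot)\|_2\le Ce^{-\delta t}$ for $t\geq 0$. As $\mu$ is bounded on $\supp\Delta\times\supp A$, we may integrate the exponential series term by term:
\[
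\int\Big(1-\exp\big(-e^{t\mu(x,z-x)}\big)\Big)\Delta(x)A(z-x)\dd x
=\sum_{k=1}^\infty\frac{(-1)^{k-1}}{k!}\,W(kt,z).
\]
Let $t\to\infty$. The right side has $L^2$ norm at most $2Ce^{-\delta t}$, which tends to $0$. On the left, the first factor lies in $[0,1]$ and tends to $\mathbf{1}_{\{\mu>0\}}(x,z-x)$ for $x$ outside two hyperplanes. By dominated convergence the left side tends to $(\Delta^+*A^-)(z)$ for every $z$, so $\Delta^+*A^-=0$ by Fatou's lemma.

Thus the entire functions $\cF\Delta^+$ and $\cF A^-$ have product zero. Since $\min\ell(\supp A)=-a$, we have $A^-\neq0$, and therefore $\Delta^+=0$. As $\delta>0$ was arbitrary, $\ell\le b$ on $\supp\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $A=K_{f_1}$, $B=K_{f_2}$, $\Delta=A-B$ and $g=e^{f_1-f_2-i(c_1-c_2)}$. We know that $g=1$ a.e.\ on $\domX\cap\{\omega<\beta\}$, and must show this on all of $\domX$. Since $A(p,q)=g(p)\overline{g(q)}B(p,q)$, we have a.e.\ on $\domX\times\domX$
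\begin{equation}\label{eq:zero}
\Delta(p,q)=0\quad\Longleftrightarrow\quad K(p,q)=0\ \text{ or }\ g(p)\overline{g(q)}=1 .
\end{equation}
Both $A$ and $B$ have support $\overline{\domX}\times\overline{\domX}$, and their Fourier moduli agree on an open set by \eqref{eq:F}. So Lemma~\ref{lem:reflection} applies with $\ell=\omega(p)$ and with $\ell=\omega(p)+\omega(q)$. By Assumption~\ref{ass:strip} there is $\varepsilon\in(0,\beta)$ for which $U:=\domX\cap\{|\omega|<\beta-\varepsilon\}$ is nonempty.

\smallskip\noindent\emph{Step 1: If $V\subset\domX$ is open and $\Delta=0$ a.e.\ on $V\times(V\cup U)$, then $g=1$ a.e.\ on $V$.}
By Assumption~\ref{ass:K}, it suffices to treat balls $V$ so small that $K$ has no zeros in $V\times V$. Then \eqref{eq:zero} and Fubini's theorem show that $g$ is a.e.\ equal to a constant $\lambda$ on $V$. Hence $g(p)\overline{g(q)}=\lambda$ a.e.\ on $V\times U$. By Assumption~\ref{ass:supp}, $K\ne0$ on a nonempty open subset of $V\times U$, so \eqref{eq:zero} gives $\lambda=1$.

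\smallskip\noindent\emph{Step 2: $\Delta=0$.}
Suppose not, and let $\rho$ be the maximum of $\omega(p)$ over $(p,q)\in\supp\Delta$. By \eqref{eq:zero}, this support is symmetric in $p$ and $q$, and $\max\{\omega(p),\omega(q)\}\ge\beta$ on it. In particular $\rho\ge\beta$. Lemma~\ref{lem:reflection} and the symmetry give $\omega(p),\omega(q)\ge-\rho$ on $\supp\Delta$. Hence $\omega(p)+\omega(q)\ge\beta-\rho$ there, and a second application of the lemma gives
\[
\omega(p)+\omega(q)\le\rho-\beta\quad\text{on }\supp\Delta .
\]
For $V:=\domX\cap\{\omega>\rho-\varepsilon\}$ it follows that $\Delta=0$ a.e.\ on $V\times\{\omega>\varepsilon-\beta\}$. This set contains $V\times(V\cup U)$, so $g=1$ a.e.\ on $V$ by Step~1. By \eqref{eq:zero}, $\Delta$ then vanishes a.e.\ on $V\times\{\omega<\beta\}$ as well. Thus $\Delta=0$ a.e.\ on $\{\omega(p)>\rho-\varepsilon\}$, contrary to the definition of $\rho$.

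\smallskip
Step~1 with $V=\domX$ now completes the proof.
\end{proof}

When $K\ne0$ a.e., the argument is shorter still, and it also shows what can happen across a gap.

\begin{proposition}[arbitrary illuminated areas]\label{prop:gap}
In Theorem~\ref{thm:main}, replace Assumptions~\ref{ass:supp} and \ref{ass:strip} by the condition that $K\ne0$ a.e.\ on $\domX\times\domX$. Then $g=e^{f_1-f_2-i(c_1-c_2)}$, which equals $1$ a.e.\ on $\domX\cap\{\omega<\beta\}$, is a.e.\ equal to a constant $\lambda\in\{1,-1\}$ on $\domX\cap\{\omega>0\}$.
\end{proposition}

\begin{proof}
Let $A$ and $B$ be as above.

\smallskip\noindent\emph{Step 1.}
If $p,q\in\domX$ and $\omega(p)+\omega(q)<\beta-\alpha$, then $\omega(p),\omega(q)<\beta$, so $A=B$ a.e.\ on this set. By Lemma~\ref{lem:reflection}, $A=B$ a.e.\ where $\omega(p)+\omega(q)>\alpha-\beta$. Hence $g(p)\overline{g(q)}=1$ for almost all $p,q\in\domX$ with $\omega(p)>0$ and $\omega(q)>\alpha-\beta$. So $g$ is a.e.\ a constant $\lambda$ on $\domX\cap\{\omega>0\}$, and $|\lambda|=1$. (A connected $\domX$ meets $\{0<\omega<\beta\}$, and then $\lambda=1$ at once.)

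\smallskip\noindent\emph{Step 2.}
Let $\ell=\omega(p)-\omega(q)$. In $\domX\times\domX$, the inequality $\ell>\alpha$ forces $\omega(p)>0>\omega(q)$. Thus $A=\lambda B$ a.e.\ on $\{\ell>\alpha\}$, and likewise $A=\bar\lambda B$ a.e.\ on $\{\ell<-\alpha\}$. Lemma~\ref{lem:reflection} for the pair $A,\lambda B$ gives $A=\lambda B$ a.e.\ on the latter set too. Since $B$ does not vanish a.e.\ there, $\lambda=\bar\lambda$.
\end{proof}

The value $\lambda=-1$ occurs in Lemma~\ref{lem:gap}. Finally, the linearized problem reduces to the proof of Theorem~\ref{thm:main}.

\begin{theorem}[linearized uniqueness]
Suppose that Assumptions~\ref{ass:K}, \ref{ass:supp} and \ref{ass:strip} hold. Let $f\in L^\infty(\domX)$, and let $h$ satisfy Assumption~\ref{ass:side} with constant $c$. If $F'[f]h=0$ on $\domY\times\domY$, then $h=ic$ a.e.
\end{theorem}

\begin{proof}
Put $H(p,q)=\big(h(p)+\overline{h(q)}\big)K_f(p,q)$. Differentiating \eqref{eq:F} gives
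\[
(F'[f]h)(x,y)=2\re\big(\overline{\cF K_f}\,\cF H\big)(\ff x,-\ff y).
\]
After subtracting $ic$ from $h$ and rescaling, we may assume that $c=0$ and $\|h\|_\infty<\frac12$. Then $A=K_f+H$ and $B=K_f-H$ have support $\overline{\domX}\times\overline{\domX}$, and their Fourier moduli agree on an open set. Their difference $\Delta=2H$ satisfies \eqref{eq:zero} with $g=e^h$. The proof of Theorem~\ref{thm:main} therefore gives $e^h=1$, and so $h=0$ a.e.
\end{proof}

\section{Conclusion and outlook}\label{sec:conclusion}
Both uniqueness theorems follow from the reflection principle, and that principle follows from the single estimate \eqref{eq:weighted}. The proof also shows how much coherence is used. The extreme values of $\omega(p)$ and $\omega(p)+\omega(q)$ on $\supp K$ are already attained on the diagonal. Assumption~\ref{ass:supp} is thus needed only to ensure that $K$ does not vanish identically on $V\times U$ for any ball $V\subset\domX$. In other words, each part of the beam has to be correlated with the central strip, but not with every other part. We do not know whether even this can be dropped when $\domX$ is connected.

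\end{document}
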